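\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\arb}{arb}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}

\title{Alternating orientations minimize the number of arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of arborescences of an Eulerian digraph does not depend on the root, but it does depend on the orientation. It has been conjectured that for a plane graph, the alternating orientations have the fewest arborescences among all Eulerian orientations. This is the planar case of a conjecture of K\'alm\'an and T\'othm\'er\'esz on the volumes of the facets of symmetric edge polytopes.

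We prove the planar conjecture and determine all minimizers. To do so, we refine the number of arborescences to a multivariate polynomial whose coefficients, for an alternating orientation, are all $0$ or $1$. We also prove the volume inequality for a class of facets of nonplanar graphs.
\end{abstract}

\maketitle

\section{Introduction}

A connected graph $G$ with even degrees usually has many Eulerian orientations. For each such orientation $D$, the number $\arb(D)$ of arborescences is independent of the root. By the BEST theorem, it counts the Euler tours of $D$ up to a factor depending only on the degrees. Bandekar, Csikv\'ari, Mascuch, T\'ark\'anyi, Telekes and T\'othm\'er\'esz \cite{BCM} asked which $D$ minimizes $\arb(D)$. They answered this for complete graphs, complete bipartite graphs, and graphs whose edge multiplicities are all even.

For a plane graph there is a natural candidate: an \textbf{alternating} orientation, in which incoming and outgoing edges alternate around every vertex. Its number of arborescences is the leading coefficient of the Alexander polynomial of a special alternating link \cite{MS}.

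\begin{conjecture}[see \cite{BCM}]\label{conj:plane}
Among the Eulerian orientations of a connected plane graph, the alternating ones have the fewest arborescences.
\end{conjecture}

Call a partition of the vertices into three nonempty sets $X,Y,Z$, each inducing a connected subgraph, a \textbf{tripartition}. Its \textbf{circulation} is the number of edges from $X$ to $Y$ minus the number from $Y$ to $X$. Our main result is:

\begin{theorem}\label{main}
Let $G$ be a connected plane graph with even degrees, $D_0$ an alternating orientation of $G$, and $D$ any Eulerian orientation of $G$. Then
\[\arb(D)\geq \arb(D_0).\]
Equality holds if and only if every tripartition has circulation $0$ or $\pm1$ in $D$. If $G$ is simple and $3$-connected, equality holds only when $D$ is alternating.
\end{theorem}

Conjecture \ref{conj:plane} comes from a question about polytopes. A \textbf{layering} of a connected bipartite graph $H$ is a function $\ell\colon V(H)\to\mathbb Z$ that changes by exactly $1$ along each edge. Its \textbf{root polytope} is
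\[Q_\ell=\conv\{\mathbf e_v-\mathbf e_u : uv\in E(H),\ \ell(v)=\ell(u)+1\}.\]
These polytopes are the facets of the symmetric edge polytope of $H$ \cite{HJM}. A layering with only two values is called \textbf{standard}. We write $\Vol$ for normalized volume.

\begin{conjecture}[K\'alm\'an and T\'othm\'er\'esz, see \cite{KT1,KT2}]\label{conj:KT}
If $\ell_0$ is a standard layering of $H$, then $\Vol(Q_\ell)\geq\Vol(Q_{\ell_0})$ for every layering $\ell$.
\end{conjecture}

\begin{theorem}\label{second}
The inequality $\Vol(Q_\ell)\geq\Vol(Q_{\ell_0})$ holds in each of the following cases:
\begin{enumerate}
\item $H$ is planar;
\item in one color class of $H$, all vertices of degree at least $3$ have the same value of $\ell$.
\end{enumerate}
\end{theorem}

Case (2) includes every layering with three values, and every layering of a graph obtained by subdividing each edge of an arbitrary graph once. We do not prove Conjecture \ref{conj:KT} for all nonplanar graphs.

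Our approach is inspired by the work of Hafner, M\'esz\'aros and Vidinas \cite{HMV} on Fox's conjecture. They replaced the arborescence sum of an alternating dimap by a multivariate polynomial. Building on K\'alm\'an \cite{Kal}, they showed that its support is determined by undirected data and that planarity forces every coefficient on the support to equal $1$. They deduced log-concavity for one orientation, a result that Gao and Yuan \cite{GY} have since extended to all Eulerian digraphs.

We use the same two properties to compare different orientations: a polynomial whose coefficients are all $1$ is the smallest one with positive integer coefficients on its support. Theorem \ref{main} needs a refinement different from that of \cite{HMV}, with one variable per edge. Theorem \ref{second}(2) uses the mixed volume form of their refinement, together with a monotonicity formula.

\bigskip

\noindent{\bf Roadmap of the paper.} Section \ref{sec:background} fixes notation and states the results we quote. Section \ref{sec:N} introduces the multivariate polynomial and computes its coefficients. Section \ref{sec:main} proves Theorem \ref{main}, and Section \ref{sec:root} proves Theorem \ref{second}.

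\section{Background}\label{sec:background}

Graphs are finite and connected unless stated otherwise. The graph $G$ may have loops and parallel edges, while $H$ is simple and has at least one edge. We write $\tau(G)$ for the number of spanning trees of $G$.

\subsection{Eulerian digraphs}
Let $D$ be an Eulerian orientation of a graph $G$ with vertex set $V$, and let $n=|V|$. Let $S$ be the Laplacian of $G$, and define a skew-symmetric matrix $J=J_D$ by
\[J(u,v)=\#\{\text{edges }u\to v\}-\#\{\text{edges }v\to u\}.\]
Since $D$ is Eulerian, the rows and columns of $J$ sum to zero, and the Laplacian of $D$ is $L=(S-J)/2$.

Fix a root $r$, and let a hat denote deletion of the row and column of $r$. The matrix-tree theorem gives $\tau(G)=\det\widehat S$ and $\arb(D)=\det\widehat L$. Transposing the latter matrix, we get
\begin{equation}\label{mtt}
2^{n-1}\arb(D)=\det(\widehat S+\widehat J).
\end{equation}
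The Alexander polynomial of $D$, due to Murasugi and Stoimenow \cite{MS}, is $P_D(t)=\det(\widehat L+t\widehat L^{T})$.

\subsection{Alternating dimaps}
An \textbf{alternating dimap} is a plane graph with an alternating orientation. Equivalently, its faces can be colored so that each edge has a black face on its left and a white face on its right. Contracting a nonloop edge preserves such a coloring. Hence the contraction $D/F$ of a forest $F$ in an alternating dimap $D$ is again an alternating dimap.

We also use the following standard fact. An assignment of elements of an abelian group to the directed edges of a plane graph is conserved at every vertex if and only if it has the form $g(\text{left face})-g(\text{right face})$. The function $g$ is then unique up to a constant.

\subsection{Mixed volumes}\label{sec:mv}
Let $P_1,\dots,P_k$ be lattice polytopes in $\mathbb R^m$. For $f\in\mathbb N^k$ with $\sum f_i=m$, let $\MV(f)$ be the normalized mixed volume of the collection in which $P_i$ appears $f_i$ times. It is a nonnegative integer. We need three facts.
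\begin{enumerate}
\item[(M1)] The Cayley polytope $\conv\bigcup_i(\{\mathbf e_i\}\times P_i)$ has normalized volume $\sum_f\MV(f)$. This follows by integrating the volume of $\sum\lambda_iP_i$ over the simplex of weights $\lambda$.
\item[(M2)] $\MV(f)>0$ if and only if $\dim\sum_{i\in I}P_i\geq\sum_{i\in I}f_i$ for every $I\subseteq[k]$ \cite[Theorem 5.1.8]{Sch}.
\item[(M3)] If every $P_i$ is a translate of a face of one unimodular simplex, then $\MV(f)\in\{0,1\}$ \cite[Theorem 9.3]{Pos}.
\end{enumerate}

\section{A multivariate generalization of the number of arborescences}\label{sec:N}

We have $S=\sum_e a_ea_e^T$, where $a_e=\mathbf e_v-\mathbf e_u$ for an edge $e=uv$. Equation \eqref{mtt} suggests giving each of these summands its own variable.

\begin{definition}
For an Eulerian digraph $D$, let
\[N_D(\mathbf x)=\det\Big(\widehat J+\sum_{e}x_e\,\widehat{a_ea_e^T}\Big),\qquad c(D)=\det\widehat J.\]
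If $n=1$, both are equal to $1$.
\end{definition}

The number $c(D)$ does not depend on the root, because the rows and columns of $J$ sum to zero. By \eqref{mtt},
\begin{equation}\label{spec}
N_D(1,\dots,1)=2^{n-1}\arb(D).
\end{equation}

\begin{lemma}\label{expand}
We have $N_D(\mathbf x)=\sum_F c(D/F)\prod_{e\in F}x_e$, where $F$ ranges over the edge sets of forests of $G$.
\end{lemma}

\begin{proof}
Each variable multiplies a matrix of rank at most one, so $N_D$ is multiaffine. To find the coefficient of $\prod_{e\in F}x_e$, set the other variables to zero. If $F$ contains a cycle, the remaining sum over $e$ has rank less than $|F|$, and the coefficient vanishes.

Suppose $F$ is a forest, and extend it to a spanning tree $T$. View our matrices as bilinear forms on the lattice $\Lambda=\{f\in\mathbb Z^V:f(r)=0\}$. In particular,
\[J(f,g)=\sum_{u\to v}\big(f(u)g(v)-f(v)g(u)\big).\]
The differences $a_e^Tf$ for $e\in T$ are integral coordinates on $\Lambda$, and passing to them does not change determinants. In these coordinates, the variables $x_e$ appear on the diagonal, in the positions $e\in F$.

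The coefficient we want is therefore the principal minor of $J$ indexed by $T\setminus F$. This is the determinant of $J$ on the sublattice of functions that are constant on the components of $F$. That sublattice, with the restricted form, is precisely the lattice and form attached to $D/F$.
\end{proof}

\subsection{The support}
Part of the support of $N_D$ can be read from the undirected graph.

\begin{lemma}\label{parity}
For any Eulerian orientation $D$ of $G$, the number $c(D)$ is the square of an integer, and $c(D)\equiv\tau(G)\pmod 2$. In particular, $c(D/F)\geq1$ whenever $\tau(G/F)$ is odd.
\end{lemma}

\begin{proof}
The determinant of an integral skew-symmetric matrix is zero or the square of its Pfaffian. For $u\ne v$, both $J(u,v)$ and $S(u,v)$ have the parity of the number of edges joining $u$ and $v$. The diagonal entries of $S$ are even. Hence $J\equiv S\pmod 2$.
\end{proof}

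Parity arguments of this kind are familiar for tournaments; compare the treatment of complete graphs in \cite{BCM}.

\subsection{The coefficients for an alternating dimap}
Planarity enters through the next lemma. In topological form it is classical: it says that the Alexander polynomial of a link takes the value $0$ or $\pm1$ at $t=1$. See also \cite{Bou,MMN} for closely related unimodularity results. We give a direct proof, modeled on Shank's description of the bicycle space of a plane graph \cite{Sha}.

\begin{lemma}\label{unimod}
If $D$ is an alternating dimap, then $c(D)\in\{0,1\}$.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. Let $K$ be a field. Let $W_K$ be the space of $K$-valued functions $\psi$ on the vertices and faces of $D$ such that
\begin{equation}\label{rel}
\psi(u)+\psi(v)=\psi(b)+\psi(w)
\end{equation}
for every edge $uv$, where $b$ and $w$ are its black and white faces. We compute $\dim W_K$ in two ways.

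Given $f\in K^V$, send the amount $f(u)+f(v)$ along each edge $u\to v$. Since $D$ is Eulerian, the net outflow at $v$ is $(Jf)(v)$. Thus $Jf=0$ if and only if there is a function $g$ on the faces with $f(u)+f(v)=g(b)-g(w)$ for every edge. Such a $g$ is unique up to a constant. Taking $\psi=f$ on vertices, $\psi=g$ on black faces and $\psi=-g$ on white faces, we find
\[\dim W_K=\dim\ker_KJ+1.\]

Next, draw the medial graph. It has a crossing at the midpoint of each edge, and its regions correspond to the vertices and faces of $D$. Each of its arcs separates a vertex from a face. Orient the arc so that it has either a black face on its left and a vertex on its right, or a vertex on its left and a white face on its right. Define the jump of $\psi$ across the arc as the value on the left minus the value on the right.

At the midpoint of $uv$, the arc separating $u$ from $b$ is opposite to the arc separating $v$ from $w$. Both have $b$ and $v$ on their left side, so their orientations agree. Their jumps are $\psi(b)-\psi(u)$ and $\psi(v)-\psi(w)$, which are equal exactly when \eqref{rel} holds. The same is true of the other pair of opposite arcs.

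Going straight at each crossing therefore divides the medial graph into some number $\mu$ of oriented closed curves, and $\psi\in W_K$ if and only if its jump is constant along each curve. The jumps determine $\psi$ up to a constant. The winding number about one curve has jump $1$ across that curve and $0$ across the others. Hence $\dim W_K=\mu+1$.

It follows that $J$ has rank $n-\mu$ over every field. So does $\widehat J$, since the rows and columns of $J$ sum to zero. If $\mu>1$, then $c(D)=0$. If $\mu=1$, then $c(D)$ is a square divisible by no prime, so $c(D)=1$.
\end{proof}

\section{Alternating orientations are minimal}\label{sec:main}

The goal of this section is to prove Theorem \ref{main}. We first establish the inequality coefficient by coefficient.

\begin{theorem}\label{coeff}
Let $D_0$ be an alternating orientation of a plane graph $G$. Then
\[N_{D_0}(\mathbf x)=\sum_{\substack{F\text{ a forest}\\ \tau(G/F)\text{ odd}}}\ \prod_{e\in F}x_e.\]
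For every Eulerian orientation $D$ of $G$, the polynomial $N_D-N_{D_0}$ has nonnegative coefficients.
\end{theorem}

\begin{proof}
Each $D_0/F$ is an alternating dimap. By Lemmas \ref{parity} and \ref{unimod}, $c(D_0/F)$ equals $1$ if $\tau(G/F)$ is odd and $0$ otherwise. By Lemma \ref{parity}, $c(D/F)$ is at least this large. Now apply Lemma \ref{expand}.
\end{proof}

For example, let $G$ be a triangle with every edge doubled. It has $12$ spanning trees, each contributing a monomial with coefficient $1$. In an alternating orientation, parallel edges point in opposite directions, so $c(D_0)=0$ and $\arb(D_0)=12/4=3$. If all six edges point clockwise, then $c(D)=4$ and $\arb(D)=16/4=4$.

\begin{corollary}
With $D$ and $D_0$ as above, there are rational numbers $\gamma_k\geq0$ such that
\[P_D(t)-P_{D_0}(t)=\sum_{k\geq1}\gamma_k(1-t)^{2k}(1+t)^{n-1-2k}.\]
In particular, $P_D(t)\geq P_{D_0}(t)$ for all $t\geq0$.
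\end{corollary}

\begin{proof}
We have $2^{n-1}P_D(t)=\det\big((1+t)\widehat S+(1-t)\widehat J\big)$. By Lemma \ref{expand}, this equals
\[\sum_Fc(D/F)(1+t)^{|F|}(1-t)^{n-1-|F|}.\]
The coefficient $c(D/F)$ is zero if $n-1-|F|$ is odd, and it is $1$ if $F$ is a spanning tree. The claim now follows from Theorem \ref{coeff}.
\end{proof}

\subsection{The case of equality}
Call an Eulerian digraph \textbf{calm} if every tripartition has circulation $0$ or $\pm1$. Contractions of calm digraphs are calm. If $F$ consists of spanning trees of the three parts of a tripartition, then $c(D/F)$ is the square of its circulation.

\begin{lemma}\label{3conn}
Let $D$ be a calm plane Eulerian digraph whose underlying simple graph $G'$ is $3$-connected. Let $D'$ be the digraph on $V$ with one edge $u\to v$ for each pair with $J_D(u,v)>0$. Then $J_{D'}=J_D$, and $D'$ is either disconnected or an alternating dimap.
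\end{lemma}

\begin{proof}
Embed $G'$ by deleting the loops of $D$ and all but one edge of each parallel class. The numbers $J_D(u,v)$ form a conserved flow on $G'$. So there is an integer function $g$ on the faces of $G'$ such that $J_D(u,v)$ is the value on the left of $u\to v$ minus the value on the right.

The dual of $G'$ is $3$-connected, so any two faces $p,q$ are joined by three internally disjoint dual paths. These paths divide the sphere into three discs. Each disc is bounded by a cycle of the dual graph, so the vertices inside it induce a nonempty connected subgraph. We obtain a tripartition. The edges between two of its parts are those crossed by one of the paths, so its circulation is $\pm(g(p)-g(q))$.

Since $D$ is calm, $g$ takes at most two values, and these are consecutive. Thus $J_D$ has entries $0,\pm1$, and $J_{D'}=J_D$. The function $g$ is constant on each face of $D'$, and it is larger on the left of each edge than on the right. This is the required coloring of the faces.
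\end{proof}

\begin{lemma}\label{calm}
If $D$ is a calm plane Eulerian digraph, then $c(D)\in\{0,1\}$.
\end{lemma}

\begin{proof}
We induct on $n$. For $n=1$ we have $c(D)=1$, for even $n$ we have $c(D)=0$, and for $n=3$ the claim is the hypothesis. Let $n\geq5$ be odd.

For $X\subsetneq V$, let $J_X$ be the principal submatrix of $J$ on $X$. If $V\setminus X$ induces a connected subgraph, then $\det J_X=c(D/F)$, where $F$ is a spanning tree of that subgraph. If moreover $|V\setminus X|\geq2$, then $\det J_X\in\{0,1\}$ by induction.

Suppose first that $D$ has a cut vertex $u$. Write $V\setminus\{u\}=X\sqcup Y$, with both sets nonempty and no edges between them. Taking $u$ as the root gives $c(D)=\det J_X\det J_Y$, and induction applies to both factors.

Suppose next that $D$ has no cut vertex but has a separating pair $\{u,v\}$. Write $V\setminus\{u,v\}=X\sqcup Y$ in the same way. Since $n$ is odd, we may assume that $|X|$ is even and $|Y|$ is odd. Take $u$ as the root. In every nonzero term of the Pfaffian of $\widehat J$, the vertex $v$ is paired with an element of $Y$. Therefore
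\[c(D)=\det J_X\,\det J_{Y\cup\{v\}}.\]
Every component of $D-\{u,v\}$ is adjacent to both $u$ and $v$. So $Y\cup\{u,v\}$ and $X\cup\{u\}$ induce connected subgraphs, and induction applies again.

In the remaining case, Lemma \ref{3conn} applies. If $D'$ is disconnected, then the kernel of $J$ has dimension at least two, and $c(D)=0$. Otherwise $c(D)=c(D')\in\{0,1\}$ by Lemma \ref{unimod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality follows from Theorem \ref{coeff} and \eqref{spec}. Equality holds if and only if $c(D/F)=c(D_0/F)$ for every forest $F$. These two numbers have the same parity and the second is $0$ or $1$, so the condition is that $c(D/F)\leq1$ for every $F$.

Taking forests with three components shows that this condition forces $D$ to be calm. Conversely, if $D$ is calm, the condition holds by Lemma \ref{calm} applied to each $D/F$. Finally, if $G$ is simple and $3$-connected and $D$ is calm, then $D=D'$ is alternating by Lemma \ref{3conn}.
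\end{proof}

\section{Volumes of root polytopes}\label{sec:root}

Let $H$ be a connected bipartite graph with color classes $A$ and $B$, and let $\beta=|E(H)|-|V(H)|+1$. Give each directed edge a real weight $\omega$ that changes sign when the edge is reversed. Choose the $|E(H)|$ weights to be linearly independent over $\mathbb Q$. Each cycle then has a \textbf{positive direction}, in which its total weight is positive.

\begin{definition}
Let $y\in\mathbb R^{V(H)}$. For a spanning tree $T$ and an edge $e\notin T$, direct $e$ along the positive direction of its fundamental cycle, and set $z_e(T)=1+y(\mathrm{head})-y(\mathrm{tail})$. Define
\[Z(y)=\sum_T\prod_{e\notin T}z_e(T).\]
\end{definition}

This is a weighted form of the semi-activity polynomial of Li and Postnikov; see \cite{KMP}.

\begin{lemma}\label{vol}
For every layering $\ell$, we have $Z(\ell)=2^\beta\Vol(Q_\ell)$.
\end{lemma}

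\begin{proof}
Direct each edge upward, that is, toward the larger value of $\ell$. Lift the corresponding vertex of $Q_\ell$ to height $\omega(e)$. This gives a regular triangulation of $Q_\ell$. Its maximal simplices correspond to spanning trees, and they are unimodular because incidence matrices are totally unimodular.

Given $T$, consider the linear function that agrees with the heights on $T$. The height of an edge $e\notin T$ exceeds this function by the weight of its fundamental cycle, traversed along $e$. So $T$ is in the triangulation if and only if each $e\notin T$ points upward in the positive direction of its cycle. At $y=\ell$, such a tree contributes $2^\beta$ to $Z$, and every other tree contributes $0$.
\end{proof}

\subsection{Planar graphs}
The duality in the following proof is known; see \cite{Tot}.

\begin{proof}[Proof of Theorem \ref{second}(1)]
Embed $H$ in the plane. Orient the dual graph so that each dual edge crosses the corresponding upward edge from right to left, and call the result $D_\ell$. Around each face of $H$, the layering goes up as often as it goes down, so $D_\ell$ is Eulerian. For $\ell_0$, the steps up and down alternate, so $D_{\ell_0}$ is alternating.

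The boundaries of the bounded faces form a basis of the cycle space. We can therefore choose $\omega$ so that the positive direction of every cycle is counterclockwise. An edge $e\notin T$ points upward in this direction if and only if its dual edge enters the region enclosed by the fundamental cycle. This means that the dual edge points away from the outer face in the dual spanning tree.

By the proof of Lemma \ref{vol}, $\Vol(Q_\ell)=\arb(D_\ell)$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Layerings with three values}
Here mixed volumes play the role that the numbers $c(D/F)$ played above.

\begin{lemma}\label{three}
If a layering $\ell$ is constant on $B$, then $\Vol(Q_\ell)\geq\Vol(Q_{\ell_0})$.
\end{lemma}

\begin{proof}
Normalize so that $\ell=0$ on $B$, and put $\epsilon_a=\ell(a)\in\{\pm1\}$ for $a\in A$. The vertices of $Q_\ell$ are the vectors $\epsilon_a(\mathbf e_a-\mathbf e_b)$ for $ab\in E(H)$. Let $\Delta_a=\conv\{\mathbf e_b:ab\in E(H)\}$.

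Multiplying each coordinate $a\in A$ by $\epsilon_a$ turns $Q_\ell$ into the Cayley polytope of the simplices $-\epsilon_a\Delta_a$. After translation by lattice vectors, these simplices lie in the hyperplane of $\mathbb R^B$ with coordinate sum zero. By (M1), $\Vol(Q_\ell)$ is the sum of the coefficients of
\[M_\epsilon(\mathbf x)=\sum_{f}\MV_\epsilon(f)\,\mathbf x^f,\]
where $\MV_\epsilon$ denotes mixed volumes of these simplices. By (M2), the support of $M_\epsilon$ does not depend on the signs $\epsilon_a$. The coefficients are nonnegative integers. When all signs agree, the layering is standard, and by (M3) every coefficient on the support is $1$.
\end{proof}

When all signs agree, the support of $M_\epsilon$ is the set of hypertrees of \cite{Kal}, which also underlies the $M$-polynomial of \cite{HMV}.

\subsection{Flattening a layering}
To reduce the number of values, we show that $Z$ does not increase when its argument is truncated.

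A \textbf{theta at $x$} is a connected spanning subgraph $\Theta$ with $|V(H)|+1$ edges that contains three internally disjoint paths from some vertex $v(\Theta)$ to $x$. These three paths have distinct weights. Deleting from $\Theta$ the last edge of the heaviest path and the last edge of the lightest path leaves a spanning tree $T_\Theta$. Set
\[w(\Theta)=\prod_{e\notin\Theta}z_e(T_\Theta).\]

\begin{lemma}\label{deriv}
For every vertex $x$,
\[\frac{\partial Z}{\partial y(x)}=2\sum_{\Theta\text{ a theta at }x}\big(y(x)-y(v(\Theta))\big)\,w(\Theta).\]
\end{lemma}

\begin{proof}
Differentiating produces one term for each spanning tree $T$ and each edge $e\notin T$ incident to $x$. Group these terms by $U=T+e$, a connected spanning subgraph whose only cycle $C$ passes through $x$. In its positive direction, $C$ enters $x$ along an edge $e^+$ and leaves along an edge $e^-$. Writing $W(T)=\prod_{f\notin U}z_f(T)$, we get
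\begin{equation}\label{uni}
\frac{\partial Z}{\partial y(x)}=\sum_U\big(W(U-e^+)-W(U-e^-)\big).
\end{equation}

Fix $U$. Add $s$ to the weight of $e^-$, directed toward $x$, and let $s$ grow from $0$ to $\omega(C)$. We follow $W(U-e^+)$ as the weights change. At the end, $C$ has weight zero. The fundamental cycles of an edge $f\notin U$ in $U-e^+$ and in $U-e^-$ differ by a multiple of $C$, and the latter avoids $e^-$. So the final value is $W(U-e^-)$, computed with the original weights.

The factor $z_f$ can change only if $f$ joins the two components of $U-e^+-e^-$. In that case $\Theta=U+f$ is a theta at $x$. Its paths are $P^+$, ending in $e^+$; $P^-$, ending in $e^-$; and $P$, containing $f$. We have $\omega(C)=\omega(P^+)-\omega(P^-)$. The fundamental cycle of $f$ in $U-e^+$ runs along $P$ and back along $P^-$, so its weight at time $s$ is $\omega(P)-\omega(P^-)-s$.

Hence $z_f$ changes if and only if $\omega(P^-)<\omega(P)<\omega(P^+)$. It then changes from $1+d_f$ to $1-d_f$, where $d_f$ is the increase of $y$ along $f$ in the direction of $P$. By our choice of $\omega$, no two factors change at the same time.

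At the moment of the change, $P$ and $P^-$ have equal weight. For each edge outside $\Theta$, its fundamental cycles in $U-e^+$ and in $T_\Theta=\Theta-e^+-e^-$ then have equal weight as well, and the latter avoids $e^-$. The product of the other factors is therefore $w(\Theta)$. This change contributes $2d_f\,w(\Theta)$ to \eqref{uni}.

A given theta at $x$ arises exactly once for each edge $f$ on its path of middle weight. The sum of $d_f$ along that path is $y(x)-y(v(\Theta))$, which proves the formula.
\end{proof}

\begin{corollary}\label{trunc}
\begin{enumerate}
\item If $x$ has degree at most $2$, then $Z$ does not depend on $y(x)$.
\item If $y$ changes by at most $1$ along each edge, then $Z(\min(y,c))\leq Z(y)$ and $Z(\max(y,c))\leq Z(y)$ for every $c\in\mathbb R$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), there are no thetas at $x$.

In (2), every truncation of $y$ also changes by at most $1$ along each edge. So all factors $z_e(T)$, and hence all $w(\Theta)$, are nonnegative at every truncation. By Lemma \ref{deriv}, the partial derivative of $Z$ at a vertex of maximal height is nonnegative. As $c$ decreases, the only values of $\min(y,c)$ that move are maximal ones, and they move down. So $Z$ does not increase. The argument for $\max(y,c)$ is symmetric.
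\end{proof}

Truncating a layering all the way to a constant gives $\Vol(Q_\ell)\geq2^{-\beta}\tau(H)$ for every $H$ and every $\ell$. Stopping at three values completes the proof of Theorem \ref{second}.

\begin{proof}[Proof of Theorem \ref{second}(2)]
Choose a value $j$ of $\ell$ on $B$ such that every vertex of $B$ of degree at least $3$ has value $j$. Let $y$ be the truncation of $\ell$ to the interval $[j-1,j+1]$. The values of $\ell$ on $A$ have the opposite parity to $j$, so $y=j\pm1$ on $A$.

Define $\ell'$ to be $y$ on $A$ and $j$ on $B$. This is a layering, and it differs from $y$ only at vertices of degree at most $2$. By Corollary \ref{trunc},
\[Z(\ell)\geq Z(y)=Z(\ell').\]
Lemmas \ref{vol} and \ref{three} now give $\Vol(Q_\ell)\geq\Vol(Q_{\ell'})\geq\Vol(Q_{\ell_0})$.
\end{proof}

\end{document}
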